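\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{abstr}{\noindent{\bf Abstract. }}{\smallskip}
\numberwithin{equation}{section}

\title{Diophantine properties for products of $q$-analogues of Dirichlet's beta function at even integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification}: Primary 11J72; Secondary 11J81; 39A13; 05E05.}

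\vspace{0.7cm}

\begin{abstr}
\small Let $\beta_q(s)=\sum_{k\geq1}k^{s-1}q^k/(1+q^{2k})$. When $1/q$ is an integer other than $\pm1$, Jouhet and Mosaki proved that $1,\beta_q(2),\beta_q(4),\dots,\beta_q(A)$ span a space of dimension at least $(0.269\ldots+o(1))\sqrt A$ over $\Q$. We extend this bound from linear forms to polynomials, and to every algebraic $q$ with $0<|q|<1$. The products of these numbers of total weight at most $A$ span over $\Q(q)$ a space of dimension $\gg A^2/(\log A)^2$. The products with at most $d$ factors already span a space of dimension $\gg A^{2d/(d+3)}$, and for $d=1$ we recover the asymptotic bound of Jouhet and Mosaki with a larger constant. For $d\geq4$ the bounds grow faster than the number of values, so even their conjectured linear independence would not imply them. As a consequence, for every complex $\omega\neq0$, infinitely many of the ratios $\beta_q(2s)/\omega^{2s}$ are irrational.
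\end{abstr}

\section{Introduction}

Let $\chi$ be the odd Dirichlet character modulo $4$, and let $\beta(s)=\sum_{m\geq1}\chi(m)m^{-s}$. It has been known since Euler that $\beta(s)/\pi^s$ is rational for odd $s\geq1$. No formula of this kind is expected for even $s$. Rivoal and Zudilin \cite{RZ} showed that infinitely many of the numbers $\beta(2),\beta(4),\dots$ are linearly independent over $\Q$.

Jouhet and Mosaki \cite{JM} introduced, for $0<|q|<1$ and integers $s\geq1$, the $q$-analogues
\begin{equation}\label{betaq}
\beta_q(s):=\sum_{k\geq1}k^{s-1}\frac{q^k}{1+q^{2k}}=\sum_{k,m\geq1}\chi(m)k^{s-1}q^{km}.
\end{equation}
The parity of $s$ matters here too. For odd $s$ these series come from modular forms on $\Gamma_1(4)$. For instance $\pi_q:=1+4\beta_q(1)$, a $q$-analogue of $\pi$, is the square of a theta series. Their values at algebraic $q$ are transcendental by Nesterenko's Theorem \cite{Ne2}. For even $s$, the main Theorem of \cite{JM} is an explicit lower bound whose asymptotic form is the following: \emph{if $1/q\in\Z\setminus\{-1;1\}$, then as the even integer $A$ tends to infinity,}
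\begin{equation}\label{JMbound}
\dim_\Q\left(\Q+\Q\beta_q(2)+\Q\beta_q(4)+\dots+\Q\beta_q(A)\right)\geq\left(\frac{\pi}{2\sqrt{\pi^2+24}}+o(1)\right)\sqrt A.
\end{equation}

Its proof applies Nesterenko's linear independence criterion \cite{Ne} to a basic hypergeometric series. This is the method of Ball and Rivoal \cite{BR}, adapted to $q$-zeta values in \cite{KRZ,JM2}; the criterion was later refined by Fischler and Zudilin \cite{FZ}. For the classical odd zeta values, stronger results have since been obtained with Siegel's lemma \cite{Fi} and with Hankel determinants \cite{FLSZ}. All these results concern the values themselves, so their bounds cannot exceed the number of values considered. For polynomials in such $q$-series, the closest earlier result we know outside the modular case is B\'ezivin's \cite{Be}, on the linear independence of the derivatives of the $q$-exponential function. It provides one polynomial of each weight in the $q$-zeta values, both parities being involved.

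\medskip
In this article we study products of the numbers $\beta_q(2),\beta_q(4),\dots$ From now on $q$ is an algebraic number with $0<|q|<1$. We denote by $M(q)$ the Mahler measure of its minimal polynomial over $\Z$, and we set
$$\K:=\Q(q),\qquad\rho:=\frac{\log|1/q|}{\log M(q)}\cdot$$
Thus $0<\rho\leq1$, and $\rho=1$ when $1/q$ is an integer. For positive integers $A$ and $d$, let $V_d(A)$ be the $\K$-vector space spanned by the numbers
\begin{equation}\label{products}
\beta_q(s_1)\cdots\beta_q(s_p),\qquad 0\leq p\leq d,\quad s_i\in\{2,4,6,\dots\},\quad s_1+\dots+s_p\leq A,
\end{equation}
the empty product being $1$. Let $V(A)$ be the space obtained with no restriction on $p$. The space in \eqref{JMbound} is $V_1(A)$. Our main result is the following.

\begin{theo}\label{main}
Let $q$ be algebraic with $0<|q|<1$. As $A\to+\infty$,
\begin{equation}\label{all}
\dim_\K V(A)\geq\left(\frac{\rho}{18}+o(1)\right)\left(\frac{A}{\log_2A}\right)^2.
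\end{equation}
Moreover, for every fixed $d\geq1$,
\begin{equation}\label{fixed}
\dim_\K V_d(A)\geq(c_d+o(1))\,A^{2d/(d+3)},
\end{equation}
where $c_1=\sqrt{\rho/12}$ and $c_d=\rho/(20\,d\cdot d!)$ for $d\geq2$. For any fixed $s_0$, the bound \eqref{fixed} remains true if we require $s_i\geq s_0$ for all $i$ in \eqref{products}.
\end{theo}

For $d=1$ and $1/q\in\Z$, this replaces the constant $0.269\ldots$ of \eqref{JMbound} by $0.288\ldots$ The interest of the Theorem lies in larger $d$: the exponent is $4/5$, $1$, $8/7$ for $d=2,3,4$, and it tends to $2$. For comparison, the products of the modular values $\beta_q(1),\beta_q(3),\dots$ of weight at most $A$ span a space of dimension $O(A^2)$ (see section~6). Up to logarithms, \eqref{all} gives at least as many independent products on the non-modular side.

Since $V(A)$ is contained in the field generated by the values, we obtain:

\begin{coro}\label{field}
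As the even integer $A$ tends to infinity, the degree, finite or not, of the field $\K(\beta_q(2),\beta_q(4),\dots,\beta_q(A))$ over $\K$ is at least $(\rho/18+o(1))(A/\log_2A)^2$.
\end{coro}

The Theorem also rules out every formula of Euler's type for the even values:

\begin{coro}\label{euler}
Let $\mathbb F\subset\C$ be a number field, $\omega_1,\dots,\omega_m\in\C$, and $0<\kappa<2/m$. For infinitely many even $s$, the number $\beta_q(s)$ is not a polynomial in $\omega_1,\dots,\omega_m$ with coefficients in $\mathbb F$ and total degree at most $s^\kappa$. In particular, for every $\omega\in\C^*$, for instance $\omega=\pi_q$, infinitely many of the numbers $\beta_q(2s)/\omega^{2s}$ are irrational.
\end{coro}

Let us outline the proof of Theorem~\ref{main}. Our starting point is the infinite product
\begin{equation}\label{E}
E(z):=\prod_{m\geq1}\bigl((1-q^mz)(1-q^m/z)\bigr)^{-\chi(m)},
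\end{equation}
together with the functions $\Phi_s:=(z\,d/dz)^s\log E$, $s\geq1$. We have $\Phi_s(1)=2\beta_q(s)$ for even $s$, and $\Phi_s(1)=0$ for odd $s$. We work with polynomials in $\Phi=(\Phi_1,\dots,\Phi_a)$ whose poles have small order. More precisely, put
$$v(y):=\bigl((-1)^{s-1}(s-1)!\,y^s\bigr)_{1\leq s\leq a}.$$
Given an integer $w\geq1$, a non-zero finite-dimensional subspace $\cP$ of $\Q[X_1,\dots,X_a]$ will be called \emph{admissible of type $w$} if:
\begin{itemize}
\item it is closed under all partial derivatives;
\item for every $\Psi\in\cP$, both $\Psi(X+v(y))$ and $\Psi(X-v(y))$ have degree at most $w$ in $y$.
\end{itemize}
The following Proposition takes the place of a linear independence criterion.

\begin{prop}\label{key}
Let $\cP$ be admissible of type $w$ and dimension $N$, and let $b\geq1$ be an integer. Assume that the first $b$ Taylor coefficients at $u=0$ of all the functions $\Psi(\Phi(e^u))$, $\Psi\in\cP$, lie in a $\K$-subspace of $\C$ of dimension $\delta$. Then
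\begin{equation}\label{ineq}
\rho\,b\left(b-8w-(3b+12w)\frac{\delta}{N}\right)\leq\frac{12\,w\,b\,\delta^2}{N}+8w^2\delta.
\end{equation}
\end{prop}

To prove it, we fix $\lambda>\delta b/N$ and expand the functions $z^l\Psi(\Phi(z))$ to order $b$ at the points $q^{4j}$, $|j|\leq n$. From the coordinates over $\K$ of these expansions we form a non-zero determinant $\Delta_n\in\K$. We then show that, as $n\to+\infty$,
\begin{align}
\log|\Delta_n|&\geq-\delta b\left(8\lambda+\frac{16w}{3}\right)n^3\log M(q)+O(n^2),\label{lower}\\
\log|\Delta_n|&\leq-b\left(\frac{2b^2}{3w}-\frac{16b}{3}-\frac{2\lambda b}{w}-8\lambda\right)n^3\log|1/q|+O(n^2).\label{upper}
\end{align}
The strength of \eqref{ineq} depends on how large $N$ can be for a given $w$. The Schur functions indexed by the partitions contained in a $w\times w$ square span an admissible space of type $w$ and dimension $\binom{2w}{w}$. With $w$ of order $\log A$ and $b\sim A$, the inequality reduces to $(\rho+o(1))A^2\leq8w^2\delta$, which gives \eqref{all}.

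The general scheme is the method of Gel'fond and Schneider, in the form of Laurent's interpolation determinants \cite{La}. The non-vanishing of $\Delta_n$ follows the idea of Shidlovskii's lemma \cite{Sh}, which was carried over to $q$-difference equations in \cite{AMV}. We combine it with the choice of an extremal subspace, modelled on the choice of an extremal subgroup by Philippon and Waldschmidt \cite{PW}. The versions of these tools that we need are proved below.

\begin{rem}
We do not prove that the numbers $1,\beta_q(2),\beta_q(4),\dots$ are linearly independent, nor that any given $\beta_q(2s)$ is irrational, and we do not improve the bounds of \cite{JM} for small $A$. On the other hand, linear independence alone would imply neither \eqref{all} nor Corollary~\ref{euler}. Indeed, the even powers of a transcendental number are linearly independent, yet their products of weight at most $A$ span a space of dimension $\lfloor A/2\rfloor+1$.
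\end{rem}

Section~2 fixes the notations and recalls some standard facts. In section~3 we build admissible spaces, study the product $E$, and construct $\Delta_n$. The lower bound \eqref{lower} is proved in section~4. Section~5 contains the proof of \eqref{upper}, followed by those of the results stated above. In section~6 we compare with the odd values and describe the limits of the method.

\section{Notations}

We set $t:=q^4$ and $\D:=z\,d/dz$. For a non-zero meromorphic function $g$ we write
$$\cL g:=(\D\log g,\D^2\log g,\dots,\D^a\log g),$$
so that $\Phi=\cL E$. For $s\geq1$, let
$$\ell_s(y):=\left(y\frac{d}{dy}\right)^s\log(1-y)\in\Q(y).$$
This rational function vanishes at $0$, is finite at infinity, and has $1$ as its only pole. For $|y|<1$ it equals $-\sum_{k\geq1}k^{s-1}y^k$.

\medskip
We write $X=(X_1,\dots,X_a)$ and give $X_s$ the \emph{weight} $s$. The translation $\Psi(X)\mapsto\Psi(X+x)$ is denoted by $\tau_x$. By Taylor's formula, a finite-dimensional space $\cR$ of polynomials over a subfield of $\C$ is closed under partial derivatives if and only if it is closed under translations. We then call it \emph{stable}. In that case $\tau_x=\exp(\sum_sx_s\,\partial/\partial X_s)$ is an automorphism of $\cR\otimes B$, for every commutative algebra $B$ over the ground field and every $x\in B^a$.

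\medskip
The \emph{length} of a polynomial is the sum of the moduli of its coefficients. We use \emph{Liouville's inequality} in the following form, a direct consequence of the product formula. Let $P\in\K[T]$ have algebraic integer coefficients, and let $H\geq1$ bound the lengths of its conjugates. If $P(q)\neq0$, then
\begin{equation}\label{liouville}
|P(q)|\geq H^{-[\K:\Q]}M(q)^{-\deg P}.
\end{equation}

\medskip
Finally, let $\cR$ be a $\K$-vector space of dimension $r$, and let $\cM$ be a $\K[z]$-submodule of $\cR\otimes\K[z]$ of finite codimension over $\K$. A basis $f_1,\dots,f_r$ of $\cM$ is \emph{reduced} if the leading coefficients of the $f_i$, as polynomials in $z$, are linearly independent in $\cR$. Any basis for which the sum of the degrees is minimal is reduced. For a reduced basis and $Q_i\in\K[z]$ we have
\begin{equation}\label{reduced}
\deg\sum_iQ_if_i=\max_i(\deg Q_i+\deg f_i),\qquad\sum_i\deg f_i=\operatorname{codim}_\K\cM.
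\end{equation}
The second formula holds because both sides equal the degree of $\det(f_1,\dots,f_r)$.

\section{An infinite product and its logarithmic derivatives}

\subsection{Some auxiliary spaces}

The first Lemma explains the definition of admissibility.

\begin{lem}\label{poles}
Let $\cP$ be admissible of type $w$, and let $g$ be meromorphic of order $\nu\in\Z$ at $z_0\in\C^*$. Then the entries of the matrix of $\tau_{\cL g(z)}$ in a basis of $\cP$ have a pole of order at most $|\nu|w$ at $z_0$.
\end{lem}
\begin{proof}
Put $z=z_0e^u$, so that $\D=d/du$. Since $g$ is $u^\nu$ times a unit, $\cL g=\nu\,v(1/u)+x(u)$ with $x$ holomorphic at $0$. Hence $\tau_{\cL g}=(\tau_{\pm v(1/u)})^{|\nu|}\,\tau_{x(u)}$. By assumption the matrices of $\tau_{\pm v(1/u)}$ have degree at most $w$ in $1/u$, and the matrix of $\tau_{x(u)}$ is holomorphic.
\end{proof}

We shall use two families of admissible spaces.

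\begin{lem}\label{spaces}
Let $k$, $d$ and $s_0$ be positive integers.
\begin{itemize}
\item[(i)] The polynomials of degree at most $d$ in $X_{s_0},\dots,X_{s_0+k-1}$ form an admissible space of type $w=d(s_0+k-1)$ and dimension $\binom{k+d}{d}$. They have weight at most $w$.
\item[(ii)] There is an admissible space of type $k$ and dimension $\binom{2k}{k}$ whose elements have weight at most $k^2$.
\end{itemize}
\end{lem}
\begin{proof}
Assertion (i) holds because the $s$-th component of $v(y)$ has degree $s$.

For (ii), take $a=2k-1$. Put $h_i=0$ for $i<0$, and define polynomials $h_i$, homogeneous of weight $i$, by
\begin{equation}\label{h}
\sum_{i\geq0}h_i(X)T^i=\exp\Bigl(\sum_{s=1}^aX_s\frac{T^s}{s!}\Bigr).
\end{equation}
Let $\cP$ be the span of the $k\times k$ minors of the matrix
$$\mathbf H:=(h_{j-i})_{0\leq i<k,\ 0\leq j<2k}.$$
Identify $X_s/(s-1)!$ with the $s$-th power sum in the ring of symmetric functions; the power sums are algebraically independent. Then $h_0,\dots,h_{2k-1}$ are the complete symmetric functions. By the Jacobi--Trudi formula \cite[I, (3.4)]{Ma}, the minors of $\mathbf H$ are the Schur functions $S_\mu$, where $\mu$ runs over the $\binom{2k}{k}$ partitions whose diagram is contained in a $k\times k$ square. They are linearly independent, and $S_\mu$ has weight $|\mu|\leq k^2$.

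A translation of $X$ multiplies \eqref{h} by a power series in $T$ that does not depend on $X$. It therefore multiplies $\mathbf H$ on the right by a triangular matrix that does not depend on $X$. By the Cauchy--Binet formula, $\cP$ is stable.

For the translation by $v(y)$, this power series is $1+yT$ modulo $T^{2k}$. Each entry $h_i$ becomes $h_i+yh_{i-1}$, so each minor has degree at most $k$ in $y$. Finally, $S_\mu(-X)=(-1)^{|\mu|}S_{\mu'}(X)$, where $\mu'$ is the conjugate partition \cite[I, (2.13) and (3.8)]{Ma}. As the square is self-conjugate, $\cP$ is invariant under $X\mapsto-X$. This gives the same bound for the translation by $-v(y)$.
\end{proof}

\subsection{Taylor coefficients and functional equation}

The product \eqref{E} is meromorphic on $\C^*$. Its zeros and poles are simple, and they are the points $q^m$ with $m\in\Z$ odd. We have
\begin{equation}\label{Phi}
\Phi_s(z)=-\sum_{m\geq1}\chi(m)\bigl(\ell_s(q^mz)+(-1)^s\ell_s(q^m/z)\bigr).
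\end{equation}

\begin{lem}\label{taylor}
Let $\Psi\in\Q[X]$ have degree at most $d$ and weight at most $A-b$. Then the first $b$ Taylor coefficients of $\Psi(\Phi(e^u))$ at $u=0$ belong to $V_d(A)$. If $\Psi$ involves only variables $X_s$ with $s\geq s_0$, then only the products \eqref{products} with all $s_i\geq s_0$ are needed.
\end{lem}
\begin{proof}
By \eqref{Phi} and \eqref{betaq}, $\Phi_s(1)=(1+(-1)^s)\beta_q(s)$. Moreover $\frac{d}{du}\Phi_s(e^u)=\Phi_{s+1}(e^u)$. Thus differentiating a monomial in the $\Phi_s(e^u)$ preserves its degree, raises its weight by one, and lowers no index.
\end{proof}

For $j\geq0$ we set
$$Y_j(z):=\prod_{0<m<4j}(1-q^mz)^{2\chi(m)},\qquad U_j(z):=\prod_{\substack{0<m<4j\\ m\ \mathrm{odd}}}(1-q^mz)^{2w},$$
and $Y_{-j}(z):=Y_j(1/z)$, $U_{-j}(z):=U_j(1/z)$. For all $j\in\Z$, let $\eta_j:=\cL Y_j\in\K(z)^a$.

\begin{lem}\label{shift}
For all $j\in\Z$,
\begin{equation}\label{feq}
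\Phi(t^jz)=\Phi(z)+\eta_j(z).
\end{equation}
Let $\cP$ be admissible of type $w$, and let $\cR$ be a stable $\K$-subspace of $\cP\otimes\K$. There are four polynomials $B_{\pm1,\pm1}(y)$ of degree at most $2w$, with coefficients in $\operatorname{End}_\K(\cR)$, such that on $\cR\otimes\K(z)$, for every $j\neq0$ with sign $\epsilon$,
\begin{equation}\label{B}
U_j(z)\,\tau_{\eta_j(z)}=\prod_{\substack{0<m<4|j|\\ m\ \mathrm{odd}}}B_{\chi(m),\epsilon}(q^mz^\epsilon).
\end{equation}
\end{lem}
\begin{proof}
Shifting the index $m$ by $4$ in \eqref{E} gives
$$\frac{E(tz)}{E(z)}=\frac{1-qz}{1-q^3z}\cdot\frac{1-q^{-1}/z}{1-q^{-3}/z}=q^2\,Y_1(z).$$
By iteration and the symmetry $E(1/z)=E(z)$, we get $E(t^jz)=q^{2|j|}Y_j(z)E(z)$ for all $j\in\Z$. This proves \eqref{feq}.

For signs $\epsilon'$ and $\epsilon$, define
$$B_{\epsilon',\epsilon}(y):=(1-y)^{2w}\tau_{x(y)},\qquad x(y):=\bigl(2\epsilon'\epsilon^s\ell_s(y)\bigr)_{1\leq s\leq a}.$$
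Since $x(cz^\epsilon)=\cL\bigl((1-cz^\epsilon)^{2\epsilon'}\bigr)$ for any constant $c$, formula \eqref{B} holds. The matrix of $\tau_{x(y)}$ is rational in $y$, finite at infinity, and has no pole other than $y=1$. By Lemma~\ref{poles} this pole has order at most $2w$. Hence $B_{\epsilon',\epsilon}$ is a polynomial of degree at most $2w$.
\end{proof}

For $f=f(z,X)\in\cR\otimes\K(z)$, we write
$$\hat f(z):=f(z,\Phi(z)),\qquad(\sigma f)(z,X):=f(tz,X+\eta_1(z)).$$
By \eqref{feq}, $\widehat{\sigma f}(z)=\hat f(tz)$. The next Lemma describes the subspaces invariant under $\sigma$. It belongs to the Galois theory of difference equations (see \cite{HS}), but it has a short direct proof.

\begin{lem}\label{galois}
Let $\cR\subset\K[X]$ be stable, and let $\cW$ be a $\K(z)$-subspace of $\cR\otimes\K(z)$ such that $\sigma\cW\subset\cW$. Then $\cW=\cR'\otimes\K(z)$ for some stable subspace $\cR'\subset\cR$.
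\end{lem}
\begin{proof}
The space $\cW$ defines a rational map $z\mapsto\cW(z)$ from $\mathbb P^1$ to a Grassmannian of $\cR\otimes_\K\C$. This map is defined over $\K$, and it extends to a morphism on the whole of $\mathbb P^1$. Since $\sigma$ is semilinear and bijective, $\sigma\cW=\cW$. This means that
$$\cW(z)=\tau_{\eta_1(z)}\cW(tz)$$
for all but finitely many $z$. As $\eta_1$ is holomorphic on the unit disc, the identity holds by continuity for all $|z|<1$. Iteration gives $\cW(z)=\tau_{\eta_j(z)}\cW(t^jz)$ for $j\geq0$. Letting $j$ tend to infinity, we obtain
\begin{equation}\label{orbit}
\cW(z)=\tau_{\eta_\infty(z)}\cW(0)\quad(|z|<1),\qquad\eta_\infty:=\cL\prod_{m\geq1}(1-q^mz)^{2\chi(m)}.
\end{equation}

Let $G$ be the stabilizer of $\cW(0)$ for the action of $\C^a$ by translations. It is an algebraic subgroup of $\C^a$, hence a vector subspace. The orbit of $\cW(0)$ is locally closed, and it is isomorphic as a variety to $\C^a/G$ \cite[1.8 and 6.7]{Bo}. The set of those $z$ for which $\cW(z)$ lies in this orbit is Zariski locally closed and contains the unit disc, so its complement is finite. Thus, by \eqref{orbit}, the class of $\eta_\infty(z)$ modulo $G$ is a rational function of $z$.

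If $G\neq\C^a$, some non-trivial linear combination $\sum_s\alpha_s\eta_{\infty,s}$ of the components of $\eta_\infty$ is therefore rational. But this combination is meromorphic on $\C$, with a pole of order $\max\{s:\alpha_s\neq0\}$ at $q^{-m}$ for every odd $m\geq1$. This contradiction shows that $G=\C^a$. So $\cW(z)$ is constant, equal to the space $\cW(0)$, which is stable and defined over $\K$.
\end{proof}

\subsection{Construction of the determinant $\Delta_n$}

From here to the end of section~5.2, we assume the hypotheses of Proposition~\ref{key} and fix a real number $\lambda>\delta b/N$. The only parameter tending to infinity is $n$. Implied constants may depend on all the fixed data, but not on $n$ or on indices whose range depends on $n$.

Let $\cO:=\K[u]/(u^b)$. For a stable subspace $\cR\subset\cP\otimes\K$, let $\Lambda(\cR)$ be the $\cO$-submodule of $\C[u]/(u^b)$ generated by the expansions of $\Psi(\Phi(e^u))$, $\Psi\in\cR$. By assumption,
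$$\gamma(\cR):=\dim_\K\Lambda(\cR)\leq\delta b.$$
The quantity $\gamma(\cR)-\lambda\dim\cR$ takes finitely many values. We choose once and for all a stable $\cR$ for which it is minimal, and we write $r=\dim\cR$, $\Lambda=\Lambda(\cR)$ and $\gamma=\gamma(\cR)$. For every stable $\cR'\subset\cR$, including $\cR'=0$, we then have
\begin{equation}\label{extremal}
\gamma-\gamma(\cR')\leq\lambda(r-\dim\cR').
\end{equation}
The minimum is at most $\delta b-\lambda N<0$, so $\cR\neq0$. Being closed under derivatives, $\cR$ contains the constants, and thus $\cO\subset\Lambda$. We fix a basis $\Psi_1,\dots,\Psi_r$ of $\cR$, and a $\K$-basis $\varepsilon_1,\dots,\varepsilon_\gamma$ of $\Lambda$ such that
\begin{equation}\label{basis}
\varepsilon_\nu=u^{\nu-1}\qquad(1\leq\nu\leq b).
\end{equation}

For $f\in\cR\otimes\K[z,1/z]$ and $j\in\Z$, let $\operatorname{ev}_j(f)$ be the expansion of $\hat f(t^je^u)$ modulo $u^b$. By \eqref{feq}, $\operatorname{ev}_j$ is the composite
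\begin{equation}\label{ev}
\cR\otimes\K[z,1/z]\xrightarrow{\ z\mapsto t^je^u\ }\cR\otimes\cO\xrightarrow{\ \tau_{\eta_j(e^u)}\ }\cR\otimes\cO\xrightarrow{\ X\mapsto\Phi(e^u)\ }\Lambda.
\end{equation}

\begin{lem}\label{interp}
There is a positive integer $L=\lambda n+O(1)$ such that the images of the elements $z^l\Psi_i$, $|l|\leq L$, $1\leq i\leq r$, under $(\operatorname{ev}_j)_{|j|\leq n}$ span $\Lambda^{2n+1}$ over $\K$.
\end{lem}
\begin{proof}
In \eqref{ev}, the second arrow is bijective and the third is surjective. The points $t^j$ are distinct, so the Chinese remainder theorem shows that $(\operatorname{ev}_j)_{|j|\leq n}$ maps $\cR\otimes\K[z]$ onto $\Lambda^{2n+1}$. Its kernel $\cM$ is a $\K[z]$-module of codimension $(2n+1)\gamma$. It consists of those $f$ for which $\hat f$ vanishes to order at least $b$ at every $t^j$, $|j|\leq n$. In the same way, if $\cR'\subset\cR$ is stable, then $\cM\cap(\cR'\otimes\K[z])$ has codimension $(2n+1)\gamma(\cR')$ in $\cR'\otimes\K[z]$.

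Let $f_1,\dots,f_r$ be a reduced basis of $\cM$, with degrees $d_1\leq\dots\leq d_r$. Put $C:=b+4w$, and call $p\in\{1,\dots,r-1\}$ a \emph{gap} if $d_{p+1}>d_p+C$.

For $f\in\cM$, consider
$$g:=(z-t^n)^b\,U_1(z)\,\sigma f.$$
By \eqref{B}, $g$ lies in $\cR\otimes\K[z]$ and $\deg g\leq\deg f+C$. Since $\hat g(z)=(z-t^n)^bU_1(z)\hat f(tz)$ and $\hat f$ is holomorphic at $t^{n+1}$, we have $g\in\cM$.

Suppose that $p$ is a gap. If $f$ is one of $f_1,\dots,f_p$, then $\deg g<d_{p+1}$, so by \eqref{reduced} $g$ is a combination of $f_1,\dots,f_p$. The $\K(z)$-span of $f_1,\dots,f_p$ is therefore invariant under $\sigma$. By Lemma~\ref{galois} it equals $\cR'\otimes\K(z)$, with $\cR'$ stable of dimension $p$. Then $f_1,\dots,f_p$ is a reduced basis of $\cM\cap(\cR'\otimes\K[z])$, whence
$$d_1+\dots+d_p=(2n+1)\gamma(\cR').$$

Now let $p$ be the largest gap; if there is none, take $p=0$ and $\cR'=0$. By \eqref{reduced} and \eqref{extremal},
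$$(r-p)\,d_{p+1}\leq d_{p+1}+\dots+d_r=(2n+1)(\gamma-\gamma(\cR'))\leq(2n+1)\lambda(r-p).$$
There is no gap after $p$, so $d_r\leq(2n+1)\lambda+rC$.

Let $L$ be the least integer such that $2L\geq(2n+1)\lambda+rC$. The leading coefficients of the $f_i$ form a basis of $\cR$, so every element of $\cR\otimes\K[z]$ is congruent modulo $\cM$ to an element of degree less than $d_r$. Hence the images of the $z^l\Psi_i$ with $0\leq l\leq2L$ span $\Lambda^{2n+1}$. It remains to multiply by $z^{-L}$, which acts on each factor $\Lambda$ as a unit of $\cO$.
\end{proof}

Among the elements $z^l\Psi_i$ of Lemma~\ref{interp}, choose a set $\mathcal F$ whose images form a basis of $\Lambda^{2n+1}$. Consider the square matrix with columns indexed by $f\in\mathcal F$ and rows indexed by the pairs $(j,\nu)$, $|j|\leq n$, $1\leq\nu\leq\gamma$, whose entry is the coordinate on $\varepsilon_\nu$ of
\begin{equation}\label{entry}
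t^{L|j|}\,U_j(e^u)\operatorname{ev}_j(f)\in\Lambda.
\end{equation}
We denote its determinant by $\Delta_n$. Since $t^{L|j|}U_j(e^u)$ is a unit of $\cO$, we have $\Delta_n\in\K\setminus\{0\}$.

\section{Arithmetical estimates}

The factor in front of $\operatorname{ev}_j(f)$ in \eqref{entry} turns the entries into polynomials in $q$.

\begin{lem}\label{entries}
Every entry in the row $(j,\nu)$ can be written as $P(q)$, where $P\in\K[T]$ has degree at most $8L|j|+8wj^2$. All conjugates of these polynomials have length at most $e^{O(n)}$, and their coefficients have a common denominator which is a positive integer at most $e^{O(n)}$.
\end{lem}
\begin{proof}
For $f=z^l\Psi_i$, the element \eqref{entry} is obtained from
$$q^{4(L|j|+jl)}\,z^l\,U_j(z)\,\tau_{\eta_j(z)}\Psi_i$$
by substituting $z=e^u$ and $X=\Phi(e^u)$. The exponent $4(L|j|+jl)$ lies between $0$ and $8L|j|$. By \eqref{B}, the matrix of $U_j(z)\tau_{\eta_j(z)}$ in the basis $\Psi_1,\dots,\Psi_r$ is a product of $2|j|$ matrices. Each of them is one of four fixed polynomial matrices over $\K$, evaluated at $q^mz^{\pm1}$. Write $T^m$ in place of $q^m$ in these arguments. The entries of the product become polynomials in $T$ and $z^{\pm1}$, whose degree in $T$ is at most
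$$2w\sum_{\substack{0<m<4|j|\\ m\ \mathrm{odd}}}m=8wj^2.$$
Their degree in $z^{\pm1}$ is $O(n)$. The lengths of their conjugates are at most $e^{O(n)}$, and the $2n$-th power of a fixed integer is a common denominator for their coefficients.

Next, each power $z^k$, with $|k|=O(n)$, is replaced by $\sum_{h<b}k^hu^h/h!$. This multiplies the lengths by $O(n^b)$ and the denominator by $(b-1)!$. Finally, the coordinates of the finitely many elements $u^h\Psi_i(\Phi(e^u))$ in the basis $(\varepsilon_\nu)$ are numbers of $\K$ which do not depend on $n$.
\end{proof}

\begin{lem}\label{lemlower}
The lower bound \eqref{lower} holds.
\end{lem}
\begin{proof}
The matrix has size $(2n+1)\gamma=O(n)$. By Lemma~\ref{entries}, $\Delta_n$ is the value at $q$ of a polynomial over $\K$ of degree at most
$$\gamma\sum_{|j|\leq n}(8L|j|+8wj^2)=\gamma\left(8\lambda+\frac{16w}{3}\right)n^3+O(n^2).$$
Its denominator and the lengths of its conjugates are at most $e^{O(n^2)}$. Since $\Delta_n\neq0$ and $\gamma\leq\delta b$, the result follows from \eqref{liouville}.
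\end{proof}

\section{Asymptotic estimates}

\subsection{A family of contour integrals}

For $|j|\leq n$, $1\leq\nu\leq b$ and $f\in\mathcal F$, let $\alpha_{j,\nu}(f)\in\C$ be the coefficient of $u^{\nu-1}$ in $\hat f(t^je^u)$. We order the pairs $(j,\nu)$ lexicographically. The next Lemma shows that each of these coefficients is very close to a linear combination of the earlier ones.

\begin{lem}\label{integral}
Put $J:=j+n$. There is a linear combination $I_{j,\nu}$ of the $\alpha_{j',\nu'}$ with $(j',\nu')\leq(j,\nu)$, in which the coefficient of $\alpha_{j,\nu}$ has modulus at least $e^{-O(n)}$, such that for all $f\in\mathcal F$:
\begin{equation}\label{Ibound}
\log|I_{j,\nu}(f)|\leq\left(-\frac{b^2J^2}{4w}+2bJ^2+\frac{\lambda bnJ}{w}+4\lambda n^2\right)\log|1/q|+O(n).
\end{equation}
\end{lem}
\begin{proof}
Let $R$ be the least integer such that $R\geq bJ/w$ and $R\equiv2\pmod4$. In particular $0<R=O(n)$. Define
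$$\Omega(y):=y^{\lfloor bJ/2\rfloor}\,\frac{\displaystyle\prod_{0<m<R,\ m\ \mathrm{odd}}\bigl((1-q^my)(1-q^m/y)\bigr)^w}{\displaystyle(1-y)^\nu\prod_{i=1}^J(1-t^iy)^b}$$
and
$$I_{j,\nu}(f):=\frac{1}{2\pi\sqrt{-1}}\oint\Omega(y)\,\hat f(t^jy)\,\frac{dy}{y},$$
where the integral is taken over the oriented boundary of the annulus $|q|^R\leq|y|\leq|q|^{-R}$.

Since $\Psi(\Phi(z))=(\tau_{\cL E(z)}\Psi)(0)$, Lemma~\ref{poles} shows that the poles of $\hat f(t^jy)$ in $\C^*$ lie at the odd powers of $q$ and have order at most $w$. Those in the annulus are cancelled by the numerator of $\Omega$. The only poles left are $y=1$ and those points $y=t^{-i}$, $1\leq i\leq J$, which lie in the annulus. The residue at $t^{-i}$ is a combination of $\alpha_{j-i,1}(f),\dots,\alpha_{j-i,b}(f)$. The residue at $1$ is a combination of $\alpha_{j,1}(f),\dots,\alpha_{j,\nu}(f)$, the last coefficient being
$$(-1)^\nu\prod_{0<m<R,\ m\ \mathrm{odd}}(1-q^m)^{2w}\ \prod_{i=1}^J(1-t^i)^{-b}.$$
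None of these coefficients depends on $f$. Thus $I_{j,\nu}$ has the required form.

We now bound the integrand on the two circles. There, each of the $O(n)$ factors $1-\xi$ of $\Omega$ has $|\xi|=|q|^x$ for some non-zero integer $x$, because $R\equiv2\pmod 4$. Hence
$$(1-|q|)\max(1,|\xi|)\leq|1-\xi|\leq2\max(1,|\xi|).$$
We measure logarithms in units of $\log|1/q|$, and we omit errors $O(n)$.
\begin{itemize}
\item On both circles, the product in the numerator contributes $w\sum(R-m)=wR^2/4$, the sum being over odd $m$ with $0<m<R$.
\item On the inner circle, the power of $y$ contributes $-bJR/2$ and the denominator contributes $0$.
\item On the outer circle, the power of $y$ contributes $bJR/2$ and the denominator contributes $-b\sum_{i=1}^J\max(R-4i,0)\leq-bJR+2bJ(J+1)$.
\end{itemize}
On both circles we therefore have
$$\log|\Omega(y)|\leq\left(-\frac{bJR}{2}+\frac{wR^2}{4}+2bJ^2\right)\log|1/q|+O(n).$$

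It remains to bound $\hat f(z)$ for $z=t^jy$. Here $|z|=|q|^x$, where $x=4j\pm R$ is even. When $|\xi|$ is an odd power of $|q|$, we have $\ell_s(\xi)=O(\min(1,|\xi|))$. So \eqref{Phi} gives $\Phi_s(z)=O(n)$. For $f=z^l\Psi_i$ with $|l|\leq L$, it follows that
$$\log|\hat f(z)|\leq L(R+4n)\log|1/q|+O(n).$$
Adding the two bounds, and using $R=bJ/w+O(1)$ and $L=\lambda n+O(1)$, we obtain \eqref{Ibound}.
\end{proof}

\subsection{Upper bound for $\Delta_n$}

\begin{lem}\label{lemupper}
The upper bound \eqref{upper} holds.
\end{lem}
\begin{proof}
We perform row operations with complex coefficients. For each $j$ and each $\nu\leq b$, add to the row $(j,\nu)$ the rows $(j,\nu')$ with $\nu'>b$, multiplied by the coefficient of $u^{\nu-1}$ in $\varepsilon_{\nu'}\in\C[u]/(u^b)$. The determinant is unchanged. By \eqref{basis}, the new row consists of the coefficients of $u^{\nu-1}$ in \eqref{entry}. It is thus a combination of $\alpha_{j,1},\dots,\alpha_{j,\nu}$ whose last coefficient is $t^{L|j|}U_j(1)=O(1)$.

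These $(2n+1)b$ new rows and the rows $I_{j,\nu}$ are both obtained from the rows $\alpha_{j,\nu}$ by triangular transformations. Let $\Delta_n'$ be the determinant in which the former are replaced by the latter. Comparing the diagonal coefficients, we get $|\Delta_n|\leq e^{O(n^2)}|\Delta_n'|$.

The rows with $\nu>b$ have not been modified. Their entries have modulus at most $e^{O(n)}$, by Lemma~\ref{entries} and because $|q|<1$. The expansion of $\Delta_n'$ has $e^{O(n\log n)}$ terms, so \eqref{Ibound} gives
$$\log|\Delta_n|\leq b\sum_{J=0}^{2n}\left(-\frac{b^2J^2}{4w}+2bJ^2+\frac{\lambda bnJ}{w}+4\lambda n^2\right)\log|1/q|+O(n^2).$$
Since $\sum J^2=8n^3/3+O(n^2)$ and $\sum J=2n^2+O(n)$, this is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Compare \eqref{lower} and \eqref{upper}, divide by $bn^3\log M(q)$, and let $n$ tend to infinity. After multiplication by $3w/2$ we find
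$$\rho\,(b^2-8wb-3\lambda b-12w\lambda)\leq\delta\,(12w\lambda+8w^2).$$
This holds for every $\lambda>\delta b/N$, hence also for $\lambda=\delta b/N$, where it is \eqref{ineq}.
\end{proof}

\subsection{Choice of the parameters}

We now let $A$ tend to infinity. Whenever $b\sim A$, $w=o(A)$ and $\delta=o(N)$, the inequality \eqref{ineq} gives
\begin{equation}\label{simple}
(\rho+o(1))A^2\leq\frac{12\,w\,A\,\delta^2}{N}+8w^2\delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
To prove \eqref{all}, take the space of Lemma~\ref{spaces}~(ii) with
$$w=k=\left\lceil\tfrac32\log_2A\right\rceil,\qquad b=A-k^2.$$
By Lemma~\ref{taylor}, Proposition~\ref{key} applies with $\delta=\dim_\K V(A)$. We may assume $\delta\leq A^2/k^2$, since otherwise there is nothing to prove. We have $N\geq4^k/(2k+1)\geq A^3/(2k+1)$. Therefore $\delta=o(N)$, and the first term on the right of \eqref{simple} is $O(A^2/k^2)=o(A^2)$. We are left with
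$$(\rho+o(1))A^2\leq8k^2\delta=(18+o(1))(\log_2A)^2\,\delta,$$
which is \eqref{all}.

To prove \eqref{fixed}, fix $d$ and $s_0\geq1$. Let $\delta$ be the dimension of the span of those products \eqref{products} in which all $s_i\geq s_0$. Write $\delta=xA^{2d/(d+3)}$; we may assume $x\leq1$. Take the space of Lemma~\ref{spaces}~(i) and $b=A-w$, with $k$ tending to infinity, so that $w\sim dk$ and $N\sim k^d/d!$. Proposition~\ref{key} applies, again by Lemma~\ref{taylor}.

If $d\geq2$, choose $k=\lfloor A^{3/(d+3)}\rfloor$. Then $w=o(A)$ and $\delta=o(N)$, and \eqref{simple} becomes
$$\rho+o(1)\leq12\,d\cdot d!\,x^2+8d^2x\leq20\,d\cdot d!\,x.$$
If $d=1$, choose $k=\lfloor A^{2/3}\rfloor$. Again $w=o(A)$ and $\delta=o(N)$. Now $w^2\delta=O(A^{11/6})$, so \eqref{simple} becomes $\rho+o(1)\leq12x^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{euler}]
Suppose that $\beta_q(s)$ has the stated form for all even $s\geq s_0$. Choose $d$ such that $2d/(d+3)>m\kappa$. Every product \eqref{products} with all $s_i\geq s_0$ is then a polynomial in $\omega_1,\dots,\omega_m$ over $\mathbb F$, of total degree at most $dA^\kappa$. These products span over $\K$ a space of dimension $O(A^{m\kappa})$, which contradicts the last assertion of Theorem~\ref{main}. The particular case corresponds to $\mathbb F=\Q$ and $m=\kappa=1$.
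\end{proof}

\section{Concluding remarks}

\subsection{Link with the values at odd integers}

The ring of modular forms of integral weight on $\Gamma_1(4)$ is generated by $\pi_q$, of weight $1$, and by $F_q=\sum_{n\ \mathrm{odd}}\sum_{k|n}k\,q^n$, of weight $2$ (see \cite[Chapter IV, \S1]{Ko}). For odd $s$, the number $\beta_q(s)$ is thus a polynomial in $\pi_q$ and $F_q$, with rational coefficients and of weight at most $s$. The products of odd values of weight at most $A$ therefore span a space of dimension at most $A^2/4+O(A)$. In the notation of Corollary~\ref{euler}, the odd values do admit a polynomial formula with $m=2$ and $\kappa=1$. This is exactly the boundary case $\kappa=2/m$, which the Corollary leaves open for the even values.

\subsection{The limits of the method}

Each term on the right of \eqref{ineq} imposes a limit. Because of the term $8w^2\delta$, no choice of $\cP$ with $b\leq A$ can give a bound larger than a constant times $A^2$. The other term is the obstacle when $d=1$. An admissible space of type $w$ made of polynomials of degree at most $1$ can only involve $X_1,\dots,X_w$, so that $N\leq w+1$. In that case \eqref{ineq} cannot give more than a constant times $\sqrt A$. The larger exponents in Theorem~\ref{main} arise because polynomials of higher degree provide many more functions for the same order of pole.

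\subsection{A Conjecture}

By analogy with what is expected of the numbers $\beta(2s)$, the natural statement behind Theorem~\ref{main} is the following.

\begin{conj}
For every algebraic $q$ with $0<|q|<1$, the numbers $\beta_q(2),\beta_q(4),\beta_q(6),\dots$ are algebraically independent.
\end{conj}

Equivalently, for all $A$, the dimension of $V(A)$ should be the number of partitions of the integers $0,1,\dots,\lfloor A/2\rfloor$. This number grows faster than any power of $A$, so \eqref{all} remains far from the conjectured value.

\end{document}
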